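# A short proof of the Mesmar–Robert theorem on ground-state blow-up without boundary control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesmar and Robert described the blow-up of minimal-energy solutions of $\Delta_g u+hu=fu^{(n+2)/(n-2)}$ when no boundary condition is imposed. We give a short proof of their theorem. A truncation replaces the solution by a function with zero boundary values on a fixed ball. One explicit barrier and one integral identity then give all the conclusions. The proof uses no Green's function and computes no curvature integral. It also removes the $L^2$-concentration hypothesis in dimension six.

## 1. The theorem

Let $(\overline M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge4$, with interior $M$. Write $\Delta=-\operatorname{div}_g\nabla$ and
$$m=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2},\qquad q=p+1=\frac{2n}{n-2}.$$
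Let $K_0$ be the best constant in $\|\phi\|_q^2\le K_0\|\nabla\phi\|_2^2$ on $\mathbb R^n$. All estimates concern small $\epsilon$, and constants do not depend on $\epsilon$.

**Theorem.** Let $f\in C^2(\overline M)$ be positive, and let $h_\epsilon\in C^1(\overline M)$ converge uniformly to $h$. Let $u_\epsilon\in C^2(\overline M)$ be positive solutions of
$$\Delta u_\epsilon+h_\epsilon u_\epsilon=fu_\epsilon^p\quad\text{in }M,\tag{1}$$
and write $\max u_\epsilon=u_\epsilon(x_\epsilon)=\mu_\epsilon^{-m}$. Assume that
$$u_\epsilon\to0\text{ in }L^2(M),\qquad x_\epsilon\to x_0\in M,\qquad \int_Mfu_\epsilon^q\,dv_g\to K_0^{-n/2}f(x_0)^{-m}.\tag{2}$$
Then the following hold.

**(a)** We have $|\nabla f(x_\epsilon)|=o(\mu_\epsilon)$, and $x_0$ is a critical point of $f$. If $\nabla^2f(x_0)$ is nondegenerate, then $d_g(x_\epsilon,x_0)=o(\mu_\epsilon)$.

**(b)** For every compact $\omega\subset M$ and every $\xi\in M\setminus\{x_0\}$ there is $C$ such that
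$$u_\epsilon(x)\le C\Big(\frac{\mu_\epsilon}{\mu_\epsilon^2+d_g(x,x_\epsilon)^2}\Big)^{m}+Cu_\epsilon(\xi)\qquad\text{for all }x\in\omega .$$
If $\nabla^2f(x_0)$ is nondegenerate, $x_\epsilon$ may be replaced here by $x_0$.

**(c)** Suppose that $n\ge6$, or that $n\in\{4,5\}$ and
$$\int_{M\setminus B_\tau(x_0)}u_\epsilon^2\,dv_g=o\Big(\int_Mu_\epsilon^2\,dv_g\Big)\quad\text{for every }\tau>0.\tag{3}$$
Then
$$h(x_0)=\frac{n-2}{4(n-1)}\Big(\operatorname{Scal}_g(x_0)-\frac{n-4}{2}\,\frac{\Delta f(x_0)}{f(x_0)}\Big).$$

This contains the main theorem of Mesmar and Robert [MR, Theorem 1]. Their pointwise bound has $\sup_{\partial B_{\delta_0}(x_0)}u_\epsilon$ in place of $u_\epsilon(\xi)$, and follows by taking $\xi$ on that sphere. Positivity of $u_\epsilon$, connectedness of $M$, and the fact that the sphere meets $M$ are implicit in their statement.

## 2. Earlier work and what is new

On closed manifolds, the pointwise theory of bounded-energy blow-up is due to Druet, Hebey and Robert [DHR]. Druet [D] used it to relate $h$ to the scalar curvature at blow-up points. Condition (3) appears in Djadli and Druet [DD]. Estimates on the speed of convergence to a nondegenerate critical point of $f$ appear in Collion [C] and in Malchiodi and Mayer [MM]. Esposito [E] proved interior bounds for a critical equation on Euclidean domains in high dimensions.

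The only proof of [MR, Theorem 1] that I know is the original one. After extracting the bubble, it has four stages:

1. A scale-invariant bound on $u_\epsilon$ is imported from [DHR].
2. Powers of two Green's functions serve as barriers and give a non-sharp bound.
3. Green's representation formula and Giraud's lemma upgrade this to sharp asymptotics and a gradient bound.
4. Two Pohozaev identities are expanded term by term, on balls whose radii are chosen according to $\epsilon$ and $n$. The curvature terms are evaluated following Cheikh-Ali [CA].

**The contribution of this paper is a simpler proof.** We split $u_\epsilon=v+z$ on a fixed ball. The function $v$ carries the boundary values *and the nonlinearity truncated at the level of those values*. It is small in $C^1$ in the interior. The remainder $z$ vanishes on the boundary of the ball and satisfies $0\le(\Delta+h_\epsilon)z\le Cz^p$, with no additive error.

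One comparison with an explicit function then gives the sharp bound on $z$, which replaces stages 1–3. One identity with a fixed cutoff replaces stage 4. After a conformal change, all its metric terms are negligible by a single estimate, valid for every $n\ge4$.

The argument also needs fewer hypotheses. In [MR], (3) is assumed for $n=6$ too, $h_\epsilon$ converges in $C^1$, $\Delta+h$ is coercive, and $\nabla^2f(x_0)$ is nondegenerate throughout.

Several ingredients are classical. The conformal normalisation is the first step towards conformal normal coordinates [LP]. Point selection, barriers made of powers of the distance, harmonic limits on annuli, and Pohozaev identities for vector fields are standard in the blow-up analysis initiated by Schoen; see [LZ]. Subtracting a function with the same boundary values is familiar from [BM].

### Results used without proof

We use the Sobolev and Poincaré inequalities and linear elliptic theory [GT]: the Dirichlet problem, maximum principles, Harnack's inequality and interior estimates. In particular,
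$$|\nabla\phi(\xi)|\le C\Big(\rho^{-1}\sup_{B_\rho(\xi)}|\phi|+\rho\sup_{B_\rho(\xi)}|\Delta\phi|\Big).\tag{4}$$
We also use two classical facts about $\mathbb R^n$.

**(F1)** [CGS] The only solution of $\Delta w=f(x_0)w^p$ on $\mathbb R^n$ with $0\le w\le w(0)=1$ is
$$w(y)=(1+\kappa|y|^2)^{-m},\qquad\kappa=\frac{f(x_0)}{n(n-2)}.$$
It is a Sobolev extremal [A, T], so $f(x_0)\int w^q=K_0^{-n/2}f(x_0)^{-m}$.

**(F2)** [ABR, Chapter 3] A positive harmonic function on $\mathbb R^n\setminus\{0\}$ has the form $a+b|y|^{2-n}$. In particular, it is radial.

## 3. Proof

We write $u=u_\epsilon$, $\mu=\mu_\epsilon$ and $L=\Delta+h_\epsilon$. Since $\int u^q\le\mu^{-2}\int u^2$, (2) gives $\mu\to0$.

### Step 0. Normalisation

We may assume that $\operatorname{Ric}(x_0)=0$. Indeed, choose $\psi\in C^\infty(\overline M)$ such that, at $x_0$,
$$\psi=0,\qquad d\psi=0,\qquad (n-2)\nabla^2\psi=\operatorname{Ric}-\frac{\operatorname{Scal}}{2(n-1)}\,g .$$
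The Ricci tensor of $\tilde g=e^{2\psi}g$ at $x_0$ is $\operatorname{Ric}-(n-2)\nabla^2\psi+(\Delta\psi)g=0$. By conformal covariance, $e^{-m\psi}u$ solves (1) for $\tilde g$, with the same $f$ and with the potential $\tilde h_\epsilon$ given by
$$\tilde h_\epsilon-\tfrac{n-2}{4(n-1)}\operatorname{Scal}_{\tilde g}=e^{-2\psi}\big(h_\epsilon-\tfrac{n-2}{4(n-1)}\operatorname{Scal}_g\big).$$

We keep the same $x_\epsilon$ and $\mu$. The energy and $\Delta f(x_0)$ are unchanged, while $u$, lengths and volumes change by bounded factors. So (2), (3) and the conclusions are unaffected. The maximum property becomes
$$\mu^mu(x_\epsilon)\to1,\qquad \mu^mu\le1+Cd_g(\cdot,x_0),\tag{5}$$
and we use it only in this form.

We work in normal coordinates $x$ centred at $x_\epsilon$, with frames converging to a frame at $x_0$. Put $r=|x|$ and $\gamma=\log\sqrt{\det g_{ij}}$. Uniformly in $\epsilon$,
$$g_{ij}x^j=x^i,\qquad \partial_lg_{ij}=O(r),\qquad \partial_{ij}\gamma=-\tfrac13\operatorname{Ric}_{ij}(x_\epsilon)+O(r).\tag{6}$$
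Consequently
$$Lr^\alpha=-\alpha(\alpha+n-2)r^{\alpha-2}+O(r^\alpha).\tag{7}$$

Let $B=\{r<\delta\}$, where $\delta$ is a small fixed number. The restrictions placed on $\delta$ below do not depend on $\epsilon$. For small $\delta$, the Sobolev and Poincaré inequalities give a constant $S$ such that
$$\|\phi\|_q^2\le S\int_B\big(|\nabla\phi|^2+h_\epsilon\phi^2\big)\qquad\text{for all }\phi\in H^1_0(B).\tag{8}$$
Thus $L$ satisfies the maximum principle on $B$, and its Dirichlet problem is uniquely solvable.

### Step 1. The bubble

**Lemma 1.** We have $\mu^mu(\mu y)\to w(y)$ in $C^1_{\rm loc}(\mathbb R^n)$, and
$$\lim_{R\to\infty}\limsup_{\epsilon\to0}\int_{M\setminus B_{R\mu}(x_\epsilon)}u^q=0.\tag{9}$$
Moreover, $u\to0$ locally uniformly in $M\setminus\{x_0\}$.

*Proof.* By (5) and interior estimates, the functions $\mu^mu(\mu y)$ are precompact in $C^1_{\rm loc}$. Every limit is $w$, by (F1). Since $w$ carries all the energy allowed by (2), we get (9).

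Let $D=B_\tau(\xi)$ be a small ball with closure in $M\setminus\{x_0\}$, and put $\sigma=\tau-d_g(\xi,\cdot)$. It suffices to show that $\max_{\overline D}\sigma^mu\to0$. Let the maximum be attained at $\xi_\epsilon$, and write $u(\xi_\epsilon)=\lambda^{-m}$.

If the claim fails, then $\sigma(\xi_\epsilon)\ge2c\lambda$ along a sequence, for some $c>0$. In particular, $\lambda$ is bounded. On $B_{c\lambda}(\xi_\epsilon)$ we have $\sigma\ge\sigma(\xi_\epsilon)/2$, hence $u\le2^m\lambda^{-m}$ and $|\Delta u|\le C\lambda^{-m-2}$. By (4), $u\ge\frac12\lambda^{-m}$ on $B_{c'\lambda}(\xi_\epsilon)$ for some fixed $c'\in(0,c)$. As $mq=n$, the integral $\int_Du^q$ is then bounded below, contrary to (9). ∎

Put $\theta=\max_{\partial B}u$. By Lemma 1, $u$ solves a linear equation with locally bounded coefficients on the connected set $M\setminus\{x_0\}$. Lemma 1 and Harnack's inequality give
$$\theta\to0,\qquad C_K^{-1}\theta\le u\le C_K\theta\quad\text{on each compact }K\subset M\setminus\{x_0\}.\tag{10}$$

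### Step 2. Removing the boundary values

Define $v,z\in C^2(\overline B)$ by
$$Lv=f\min(u,4\theta)^p\ \text{ in }B,\qquad v=u\ \text{ on }\partial B,\qquad z=u-v.$$
Then $z=0$ on $\partial B$, and
$$Lz=fG(u),\qquad\text{where }G(s)=\big(s^p-(4\theta)^p\big)_+.\tag{11}$$

**Lemma 2.** Let $\Lambda=2^p\max f$. In $B$ we have
$$0\le v\le2\theta,\qquad z>0,\qquad 0\le Lz\le\Lambda z^p.$$
Also, $|\nabla v|\le C\theta$ for $r\le\delta/2$, and $\mu^mz(\mu y)\to w(y)$ in $C^1_{\rm loc}(\mathbb R^n)$.

*Proof.* By (7), $L(2-r^2/\delta^2)=2n/\delta^2+O(1)\ge1$ if $\delta$ is small. Since $\theta\to0$, we have $0\le Lv\le\theta$. The maximum principle gives $0\le v\le\theta(2-r^2/\delta^2)$. The gradient bound follows from (4), and the convergence then follows from Lemma 1.

Since $Lz\ge0$ and $z\not\equiv0$, the maximum principles give $z>0$. Finally, where $G(u)\ne0$ we have $u>4\theta\ge2v$, so $u\le2z$. Hence $Lz\le\Lambda z^p$. ∎

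### Step 3. The barrier

**Lemma 3.** In $B$ we have $z\le C\big(\mu/(\mu^2+r^2)\big)^m$.

*Proof.* On the annulus $N=\{R\mu<r<\delta\}$, put
$$P=2\kappa^{-m}\mu^mr^{2-n},\qquad H=P\Big(1+r-\frac\mu r\Big).$$
If $R\ge2$ and $\delta\le1$, then $P/2\le H\le2P$. By (7), with constants independent of $\delta$ and $R$,
$$LH=\frac P{r^2}\Big((n-3)r+(n-1)\frac\mu r+O(r^2)\Big),\qquad \Lambda H^p\le C\frac P{r^2}\Big(\frac\mu r\Big)^2.$$
So $LH\ge\Lambda H^p$ on $N$ when $\delta$ is small and $R$ is large. We now fix $\delta$. By (9), we can fix $R$ so large that also $S\Lambda p\|u\|_{L^q(N)}^{p-1}\le\frac12$ for small $\epsilon$.

Since $w(y)<\kappa^{-m}|y|^{2-n}$, Lemma 2 gives $z\le P/2\le H$ at $r=R\mu$. At $r=\delta$ we have $z=0$. Thus $\phi=(z-H)_+$ belongs to $H^1_0(N)$. By (8), the bound $z\le u$, and Hölder's inequality,
$$\|\phi\|_q^2\le S\int_N\phi\,L(z-H)\le S\Lambda\int_N\phi\,(z^p-H^p)\le S\Lambda p\int_Nu^{p-1}\phi^2\le\tfrac12\|\phi\|_q^2 .$$
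Hence $\phi=0$, and $z\le2P$ on $N$. For $r\le R\mu$, use $z\le u\le C\mu^{-m}$. ∎

We record the integrals that we need. Lemma 3 gives
$$\int_B(z+z^p)\le C\mu^m.\tag{12}$$
For $k\in\{0,1\}$, put $I_k=\int_Br^{k-1}z^2$. Then
$$\mu^{-k-1}I_k\to\int_{\mathbb R^n}|y|^{k-1}w^2\,dy\in(0,\infty],\qquad\text{and}\qquad\mu^{n-2}=o(I_k).\tag{13}$$
If $n>k+3$, the limit is finite and follows by dominated convergence. The only other case is $(n,k)=(4,1)$, where the limit is infinite by Fatou's lemma. In both cases the second assertion follows from the first.

From now on, $\eta$ denotes any nonnegative, uniformly bounded function of $(\epsilon,x)$ that tends to $0$ as $(\epsilon,r)\to(0,0)$. For each fixed $\tau>0$, the region $r\ge\tau$ contributes $O(\mu^{n-2})=o(I_k)$ to $I_k$. Therefore
$$\int_B\eta\,r^{k-1}z^2=o(I_k).\tag{14}$$

### Step 4. The gradient of $z$

Let $\nabla'z=\nabla z-(\partial_rz)\partial_r$ be the part of $\nabla z$ tangent to the spheres $r=\text{const}$.

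**Lemma 4.** For $0<r\le\delta/2$ we have $r|\nabla z|\le Cz$ and $r|\nabla'z|\le\eta z$.

*Proof.* By Lemmas 2 and 3, $\Delta z=Vz$ with
$$r^2|V|\le Cr^2+C\Big(\frac{\mu r}{\mu^2+r^2}\Big)^2\le C.$$
Harnack's inequality and (4), on balls of radius comparable to $r$, give the first bound.

For the second, take any sequence $\epsilon\to0$ and points $\xi_\epsilon\ne0$ with $\rho=|\xi_\epsilon|\to0$. After passing to a subsequence, $\xi_\epsilon/\rho\to e$ and $\rho/\mu\to\lambda\in[0,\infty]$. Put $Z(y)=z(\rho y)/z(\xi_\epsilon)$.

If $\lambda<\infty$, then $Z\to w(\lambda y)/w(\lambda e)$ in $C^1_{\rm loc}$ by Lemma 2. If $\lambda=\infty$, then $\rho^2V(\rho y)\to0$ locally uniformly in $\mathbb R^n\setminus\{0\}$, and $\log Z$ is locally bounded there by the first bound. A subsequence of $Z$ then converges in $C^1_{\rm loc}(\mathbb R^n\setminus\{0\})$ to a positive harmonic function, which is radial by (F2).

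In both cases the limit is radial, so $\rho|\nabla'z(\xi_\epsilon)|/z(\xi_\epsilon)\to0$. ∎

### Step 5. The integral identity

Let $X$ be either a translation $\partial_l$, in which case $k=0$, or the dilation $x^i\partial_i$, in which case $k=1$. Fix a smooth cutoff $0\le\chi(r)\le1$, equal to $1$ for $r\le\delta/4$ and supported in $r<\delta/2$. Put $\Phi(s)=\int_0^sG$.

**Lemma 5.**
$$\int_B\chi\,(Xf)\,\Phi(u)=\big(k\,h(x_0)+o(1)\big)I_k+O(\theta\mu^m).\tag{15}$$

*Proof.* Put $Y=\chi X$ and $T\phi=Y\phi+\frac1q(\operatorname{div}Y)\phi$. We multiply (11) by $Tz$ and integrate over $B$. There are three terms.

*The Laplacian.* Integrating by parts and using $\frac12-\frac1q=\frac1n$, we get
$$\int\Delta z\;Tz=\int\Big(A(\nabla z,\nabla z)+\frac zq\langle\nabla z,\nabla\operatorname{div}Y\rangle\Big),\qquad A=\tfrac12\mathcal L_Yg-\tfrac1n(\operatorname{div}Y)g,$$
where $\mathcal L$ is the Lie derivative. For $r\le\delta/4$ we have $\partial_iY^j=k\delta_i^j$, so
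$$\operatorname{div}Y=kn+X\gamma,\qquad A_{ij}=\tfrac12Xg_{ij}-\tfrac1n(X\gamma)g_{ij}.$$
By (6) and $\operatorname{Ric}(x_0)=0$,
$$|Xg_{ij}|\le Cr^{k+1},\qquad |X\gamma|\le\eta r^{k+1},\qquad|\nabla(X\gamma)|\le\eta r^k.$$
Differentiating $g_{ij}x^ix^j=r^2$ and using (6) gives $(Xg_{ij})x^ix^j=0$. In other words, the quadratic form $Xg_{ij}$ vanishes on radial vectors. So the absolute value of the integrand is at most
$$Cr^{k+1}|\nabla z||\nabla'z|+\eta r^{k+1}|\nabla z|^2+\eta r^kz|\nabla z|\le\eta\,r^{k-1}z^2,$$
by Lemma 4. For $r\ge\delta/4$ the integrand is $O(z^2)$, which is a bound of the same form. By (14),
$$\int\Delta z\;Tz=o(I_k).$$

*The potential.* We have $|h_\epsilon-h(x_0)|\le\eta$, and $|Tz|\le Cr^{k-1}z$ by Lemma 4. Also $\int z\,Tz=-\frac1n\int(\operatorname{div}Y)z^2$, and $|\frac1n\operatorname{div}Y-k|\le\eta r^{k-1}$. By (14),
$$\int h_\epsilon z\,Tz=-k\,h(x_0)I_k+o(I_k).$$

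*The nonlinearity.* Write $Tz=Tu-Tv$. Since $G(u)\,Yu=Y(\Phi(u))$, integration by parts gives
$$\int fG(u)\,Tz=-\int(Yf)\Phi(u)+\int f\operatorname{div}Y\Big(\frac{uG(u)}q-\Phi(u)\Big)-\int fG(u)\,Tv.$$
From the definitions of $G$ and $\Phi$,
$$\frac{uG(u)}q-\Phi(u)=\frac pq(4\theta)^p(u-4\theta)_+.\tag{16}$$
By Lemma 2, $(u-4\theta)_+\le z$ and $|fG(u)\,Tv|\le C\theta z^p$. So the last two integrals are $O(\theta\mu^m)$ by (12).

Combining the three terms gives (15). ∎

### Step 6. Conclusion

The left side of (15) equals $\int_{\mathbb R^n}(Xf)(\mu y)\,W_\epsilon(y)\,dy$, where
$$W_\epsilon(y)=\mu^n\big(\chi e^\gamma\Phi(u)\big)(\mu y).$$
By Lemma 1 and $\theta\to0$, we have $W_\epsilon\to w^q/q$ pointwise. By (16) and the proof of Lemma 2, $0\le\Phi(u)\le uG(u)/q\le Cz^q$. Lemma 3 then gives $0\le W_\epsilon\le C(1+|y|)^{-2n}$.

Let $(f_{lj})$ be the matrix of $\nabla^2f(x_0)$. Since $f\in C^2$,
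$$\frac{\partial_lf(\mu y)-\partial_lf(0)}{\mu}\to f_{lj}y^j,\tag{17}$$
and this quotient is $O(|y|)$ on the support of $W_\epsilon$. These bounds justify dominated convergence below.

**Proof of (a).** Take $X=\partial_l$. By (17) and $\int y^jw^q\,dy=0$, the left side of (15) is
$$\partial_lf(0)\int W_\epsilon\,dy+o(\mu).$$
The right side is $o(\mu)$, because $I_0=O(\mu)$, $\theta\to0$ and $m\ge1$. Since $\int W_\epsilon$ has a positive limit, $|\nabla f(x_\epsilon)|=o(\mu)$. In particular, $\nabla f(x_0)=0$. If the Hessian is nondegenerate, then $d_g(x_\epsilon,x_0)\le C|\nabla f(x_\epsilon)|=o(\mu)$.

**Proof of (b).** On $B$ we have $u\le z+2\theta$. By (10), $u\le C\theta$ on $\omega\setminus B$, and $\theta\le Cu(\xi)$. Lemma 3 now gives the bound. If $d_g(x_\epsilon,x_0)=o(\mu)$, then $\mu^2+d_g(x,x_\epsilon)^2$ and $\mu^2+d_g(x,x_0)^2$ are uniformly comparable, so the centre may be moved to $x_0$.

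**Proof of (c).** We first check that $\theta\mu^m=o(I_1)$. If $n\ge6$, this holds because $m\ge2$, $\theta\to0$ and $I_1\ge c\mu^2$.

Under (3), put $D=B_{\delta/2}(x_0)\subset B$. By (10), (3) and $u\le z+2\theta$,
$$\theta^2\le C\int_{M\setminus D}u^2=o\Big(\int_Du^2\Big)=o(I_1+\theta^2).$$
Thus $\theta^2=o(I_1)$. Also $\mu^{2m}=o(I_1)$ by (13). So $\theta\mu^m=o(I_1)$ in this case too.

Now take $X=x^i\partial_i$. By (a) and (17), $\mu^{-2}(Xf)(\mu y)\to f_{lj}y^ly^j$, with the bound $C(1+|y|)^2$. Since $w$ is radial, (15) gives
$$\big(h(x_0)+o(1)\big)\frac{I_1}{\mu^2}\longrightarrow\frac1q\int f_{lj}y^ly^jw^q\,dy=-\frac{\Delta f(x_0)}{nq}\int|y|^2w^q\,dy.$$

If $n=4$, then $I_1/\mu^2\to\infty$, so $h(x_0)=0$. If $n\ge5$, then $I_1/\mu^2\to\int w^2$. In terms of Euler's beta function $\mathrm B$,
$$\frac{\int|y|^2w^q\,dy}{\int w^2\,dy}=\frac1\kappa\,\frac{\mathrm B(\frac n2+1,\frac n2-1)}{\mathrm B(\frac n2,\frac n2-2)}=\frac{n^2(n-4)}{4(n-1)f(x_0)}.$$
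In every dimension $n\ge4$ we obtain
$$h(x_0)=-\frac{(n-2)(n-4)}{8(n-1)}\,\frac{\Delta f(x_0)}{f(x_0)}.$$
Since $\operatorname{Scal}(x_0)=0$ after Step 0, this is (c). The theorem is proved. ∎

## References

[A] T. Aubin, *Problèmes isopérimétriques et espaces de Sobolev*, J. Differential Geom. 11 (1976), 573–598.

[ABR] S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.

[C] S. Collion, *Critical functions and elliptic PDE on compact Riemannian manifolds*, arXiv:1010.0336.

[CA] H. Cheikh-Ali, *The second best constant for the Hardy–Sobolev inequality on manifolds*, Pacific J. Math. 316 (2022).

[CGS] L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989), 271–297.

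[D] O. Druet, *From one bubble to several bubbles: the low-dimensional case*, J. Differential Geom. 63 (2003), 399–473.

[DD] Z. Djadli, O. Druet, *Extremal functions for optimal Sobolev inequalities on compact manifolds*, Calc. Var. Partial Differential Equations 12 (2001), 59–84.

[DHR] O. Druet, E. Hebey, F. Robert, *Blow-up Theory for Elliptic PDEs in Riemannian Geometry*, Princeton University Press, 2004.

[E] P. Esposito, *Interior estimates for some semilinear elliptic problem with critical nonlinearity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 629–644.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[LP] J. Lee, T. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.

[LZ] Y. Y. Li, M. Zhu, *Yamabe type equations on three dimensional Riemannian manifolds*, Commun. Contemp. Math. 1 (1999), 1–50.

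[MM] A. Malchiodi, M. Mayer, *Prescribing Morse scalar curvatures: blow-up analysis*, arXiv:1812.09457.

[MR] H. Mesmar, F. Robert, *Concentration analysis for elliptic critical equations with no boundary control: ground-state blow-up*, arXiv:2310.14994.

[T] G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976), 353–372.
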